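\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\cat{{\rm Cat}_{\infty}}
\def\Mon{{\rm Mon}_{\Phi}}
\def\Nor{{\rm Mon}^{\rm nor}_{\Phi}}
\def\Fun{{\rm Fun}}
\def\Map{{\rm Map}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\bO{\mathbf{O}}
\def\bF{\mathbf{F}}

\begin{document}

\title{Coherence and additivity for higher monoidal $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coherence theorem for duoidal and higher monoidal
$\infty$-categories whose units agree. The free such $\infty$-category
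on an ordinary category is again an ordinary category, given by an
explicit operad of preordered sets. We deduce that these
$\infty$-categories are equivalent to strict algebras over this operad
in complete Segal spaces. This is a form of Dunn's additivity theorem in
which the interchange morphisms need not be invertible. We then show
that the assumption on the units cannot be dropped: the initial duoidal
$\infty$-category is not an ordinary category. The obstruction is
detected by the endomorphism $\infty$-category of a map monoidale.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-monoidal category carries products $\otimes_1,\ldots,\otimes_n$
together with interchange morphisms
\[ (a\otimes_j b)\otimes_i(c\otimes_j d)\longrightarrow
   (a\otimes_i c)\otimes_j(b\otimes_i d)\qquad (i<j), \]
which need not be invertible \cite{AM}. It is called duoidal when $n=2$,
and normal when the comparison morphisms between the units are
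invertible. Normal structures were first studied, in strict form, by
Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}. Their coherence
theorem describes the free objects by an operad $\M_n$ of finite posets,
and they showed that its nerve is an $E_n$-operad. Shapiro and Spivak
\cite{SS} proved the corresponding coherence theorem for $n=2$ with
$\otimes_1$ symmetric. Normal duoidal structures are used in the theory
of commutativity \cite{GLF} and in recent work on the Goncharov Lie
coalgebra \cite{KRS}.

Torii defined duoidal and higher monoidal $\infty$-categories in
\cite{Torii1,Torii2}, by iterating the passage to monoid objects and lax
monoidal functors. He constructed examples from operadic modules
\cite{Torii3} and, following B\"ohm and Lack \cite{BL}, from map
monoidales \cite{Torii4}. The definition involves infinitely many
coherence data, and it is not clear how much they add to the classical
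axioms. For one product they add nothing: the free monoidal
$\infty$-category on a set is an ordinary category, and every monoidal
$\infty$-category has a strict model. For several products with
invertible interchange they add a great deal. By the additivity theorem
of Dunn and Lurie \cite{Dunn}, \cite[Theorem~5.1.2.2]{HA}, one obtains
$E_n$-monoidal $\infty$-categories, and for $n\ge3$ the free ones have
higher homotopy.

We settle this question for non-invertible interchange, and the answer
depends on the units. Let $\Phi=(\Phi_1,\ldots,\Phi_n)$ be a sequence in
which $\Phi_i=\bO$ asks for a monoidal product $\otimes_i$ and
$\Phi_i=\bF$ for a symmetric monoidal one. In \S\ref{sec:words} we
define an operad $\M$ of finite preordered sets, which is $\M_n$ when
every $\Phi_i$ is $\bO$. For a category $K$ we put
\[ \F(K)=\coprod_{k\ge0}\M(k)\times_{\Sigma_k}K^k. \]
Our first theorem is coherence in all dimensions.

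\begin{theorem}[Theorem~\ref{thm:free}]\label{intro:free}
For every ordinary category $K$, the ordinary category $\F(K)$ is the
free normal $\Phi$-monoidal $\infty$-category on $K$.
\end{theorem}

The second theorem identifies the whole homotopy theory.

\begin{theorem}[Theorem~\ref{thm:rect}]\label{intro:rect}
The $\infty$-category of normal $\Phi$-monoidal $\infty$-categories and
strong monoidal functors is equivalent to the $\infty$-category of
complete Segal spaces with a strict action of the nerve of $\M$.
\end{theorem}

Thus the operad of \cite{BFSV} is the $n$-fold lax tensor power of the
associative operad, also in the homotopy coherent sense. After inverting
all morphisms this becomes additivity for spaces
(Remark~\ref{rem:dunn}). Our proofs do not use additivity.

With distinct units, it is known that formal diagrams in an ordinary
duoidal category need not commute \cite{Roman}. The third theorem shows
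that in higher category theory the failure is of a different kind.

\begin{theorem}[Theorem~\ref{thm:example} and Corollary~\ref{cor:fail}]
\label{intro:fail}
There is a map monoidale whose duoidal endomorphism $\infty$-category
receives no strong monoidal functor from an ordinary duoidal category.
Consequently the initial duoidal $\infty$-category is not an ordinary
category, and duoidal $\infty$-categories are not the algebras over any
operad of ordinary categories.
\end{theorem}

The example is the derived $\infty$-category of bimodules over a
polynomial ring in one variable. The same conclusions hold for
$n$-monoidal $\infty$-categories for every $n\ge2$. We do not determine
the mapping spaces of the free objects with distinct units.

The paper has two parts. Part~1 treats the normal case. In
\S\ref{sec:higher} we describe higher monoidal $\infty$-categories as
locally coCartesian fibrations, and in \S\ref{sec:words} we construct
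$\M$. In \S\ref{sec:free} we prove Theorem~\ref{intro:free} by a
sequence of relative Kan extensions, in the manner of \cite{HA}. The
induction is on the number of letters in a word, as in arity filtrations
of operads \cite{Barkan}. Its main input is
Proposition~\ref{prop:loc}, which presents each slice of $\M(k)$ as a
localization; its proof is postponed to \S\ref{sec:loc}. In
\S\ref{sec:rect} we deduce Theorem~\ref{intro:rect}. Part~2 treats
distinct units. In \S\ref{sec:obstruction} we define the obstruction,
and in \S\ref{sec:example} we show that it does not vanish.

\begin{notation}
We write $\cat$ and $\mathcal{S}$ for the $\infty$-categories of small
$\infty$-categories and of spaces. Preordered sets are regarded as
categories, and categories as $\infty$-categories. Cofinal functors
preserve colimits under restriction, and coinitial functors preserve
limits. We use relative limits and Kan extensions as in
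\cite[\S4.3]{HTT}.
\end{notation}

\part{Coherence for normal higher monoidal $\infty$-categories}

In this part we determine the free normal $\Phi$-monoidal
$\infty$-categories and use them to rectify all the others.

\section{Higher monoidal $\infty$-categories}\label{sec:higher}

We begin by recalling Torii's definition and putting it in the form that
we need.

Let $\bO$ and $\bF$ be the categories of finite ordered sets and of
finite sets. Their Leinster categories \cite{Barwick} are
$\Lambda(\bO)=\Delta^{\rm op}$ and $\Lambda(\bF)={\rm Fin}_*$. We say
that the objects $[m]$ and $\langle m\rangle$ have the elements
$1<\cdots<m$. A morphism induces a partial map on elements. It is
\emph{active} if this map is everywhere defined, \emph{inert} if each
element of the target has exactly one preimage, and \emph{semi-inert} if
each has at most one. The active morphisms are the morphisms of $\bO$,
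respectively $\bF$.

Fix $n\ge1$ and $\Phi_1,\ldots,\Phi_n\in\{\bO,\bF\}$, and put
$\Lambda=\prod_i\Lambda(\Phi_i)$. An object $b=(b_1,\ldots,b_n)$ of
$\Lambda$ is a \emph{grid}. Its set $|b|$ of \emph{cells} is the product
of the sets of elements of the $b_i$. A \emph{slice} is the set of cells
with one prescribed coordinate. A grid is \emph{empty} if it has no
cells. We write $\mathbf{0}$ for the initial grid and $\mathbf{1}$ for
the grid with one cell.

A morphism of $\Lambda$ is active, inert or semi-inert if all its
coordinates are. The inert and active morphisms form a factorization
system. Each cell $t\in|b|$ determines an inert morphism
$\rho_t:b\to\mathbf{1}$.

\begin{definition}[{cf.~\cite{Torii2}}]
For $n=0$ we take $\infty$-categories and functors. For $n\ge 1$, a
\emph{$\Phi$-monoidal $\infty$-category} is a $\Lambda(\Phi_n)$-monoid
object in the $\infty$-category of
$(\Phi_1,\ldots,\Phi_{n-1})$-monoidal $\infty$-categories and lax
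monoidal functors. By unstraightening we regard it as a categorical
fibration $p:C^\otimes\to\Lambda$. A \emph{lax monoidal functor} is a
functor over $\Lambda$ that preserves coCartesian lifts of inert
morphisms in each coordinate. The fibre $C$ over $\mathbf{1}$ is the
underlying $\infty$-category.
\end{definition}

We number the coordinates as in \cite{BFSV}, which reverses the order in
\cite{Torii2}. The case $\Phi=(\bO,\bO)$ is that of duoidal
$\infty$-categories.

In a locally coCartesian fibration over $\Lambda$, we call the locally
coCartesian edges \emph{marked}. We write $\varphi_!$ for the transport
along $\varphi$, and
\[ \gamma_{\psi,\varphi}:(\psi\varphi)_!\longrightarrow\psi_!\varphi_! \]
for the canonical comparison. A composable pair $(\psi,\varphi)$ is
\emph{thin} if, for all $i<j$, at least one of $\varphi_i$ and $\psi_j$
is inert. It is \emph{semi-thin} if the same holds with ``semi-inert''
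in place of ``inert''.

\begin{lemma}\label{lem:thin}
A categorical fibration $p:X\to\Lambda$ is a $\Phi$-monoidal
$\infty$-category if and only if it is a locally coCartesian fibration,
$\gamma_{\psi,\varphi}$ is invertible for every thin pair, and the
functors $\rho_{t!}$ induce equivalences
$X_b\simeq\prod_{t\in|b|}X_{\mathbf{1}}$.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that $p$ is $\Phi$-monoidal. The
coCartesian edges of $X\to\Lambda(\Phi_n)$ are $p$-coCartesian.
Following them by marked edges in the fibres over $\Lambda(\Phi_n)$, we
see that $p$ is locally coCartesian and that
$\varphi_!\simeq\varphi_{1!}\cdots\varphi_{n!}$. Here $\varphi_{i!}$ is
the transport in the $i$th coordinate alone. In these terms
$\gamma_{\psi,\varphi}$ is the transformation
\[ \psi_{1!}\varphi_{1!}\cdots\psi_{n!}\varphi_{n!}\longrightarrow
   \psi_{1!}\cdots\psi_{n!}\,\varphi_{1!}\cdots\varphi_{n!} \]
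obtained by composing the exchange transformations
\begin{equation}\label{eq:exchange}
 \varphi_{i!}\psi_{j!}\longrightarrow\psi_{j!}\varphi_{i!}\qquad(i<j).
\end{equation}
If $\varphi_i$ is inert, (\ref{eq:exchange}) is invertible because
$\psi_{j!}$ is lax monoidal. If $\psi_j$ is inert, it is invertible
because $\psi_{j!}$ is a projection from a product. The product
decomposition follows from the Segal conditions in the $n$ coordinates.

Conversely, assume the three conditions. Marked edges in the last
coordinate are $p$-coCartesian by the dual of
\cite[Lemma~2.4.2.7]{HTT}. Hence $X\to\Lambda(\Phi_n)$ is a coCartesian
fibration. Its fibres are $(\Phi_1,\ldots,\Phi_{n-1})$-monoidal by
induction, and its transport functors are lax monoidal by the condition
on thin pairs. Its Segal maps preserve marked edges and are fibrewise
equivalences, so they are equivalences.
\end{proof}

The $i$th coordinate gives $C$ a product $\otimes_i$ with unit $I_i$. On
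each cell, (\ref{eq:exchange}) is an interchange morphism
\[ \zeta_{l,m}:\ \otimes_i^{\,l}\otimes_j^{\,m}(x_{uv})
   \longrightarrow\otimes_j^{\,m}\otimes_i^{\,l}(x_{uv}), \]
where $l$ and $m$ are the sizes of the relevant fibres of $\varphi_i$
and $\psi_j$. In particular we have
$\iota_{ij}=\zeta_{0,0}:I_i\to I_j$.

\begin{definition}
A $\Phi$-monoidal $\infty$-category is \emph{normal} if every
$\iota_{ij}$ is invertible. A functor over $\Lambda$ is \emph{strong
monoidal} if it preserves marked edges. We write $\Mon$ for the
$\infty$-category of $\Phi$-monoidal $\infty$-categories and strong
monoidal functors, and $\Nor$ for the full subcategory of normal ones.
We write $\Fun^\otimes(A,C)$ for the $\infty$-category of strong
monoidal functors from $A$ to $C$.
\end{definition}

\begin{lemma}\label{lem:semithin}
A $\Phi$-monoidal $\infty$-category is normal if and only if
$\gamma_{\psi,\varphi}$ is invertible for every semi-thin pair.
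\end{lemma}

\begin{proof}
The condition says that $\zeta_{l,m}$ is invertible whenever $l\le1$ or
$m\le1$, so it implies normality. The cases $l=1$ and $m=1$ always hold.
The composites
\[ I_i\xrightarrow{\zeta_{0,m}}\otimes_j^{\,m}I_i
   \xrightarrow{\otimes_j^m\iota_{ij}}I_j,\qquad
   I_i\xrightarrow{\otimes_i^l\iota_{ij}}\otimes_i^{\,l}I_j
   \xrightarrow{\zeta_{l,0}}I_j \]
are both $\iota_{ij}$. So normality gives the remaining cases.
\end{proof}

For an object $y$ over $b$ and $t\in|b|$, we write $y\to y_t$ for the
marked edge over $\rho_t$, and call it a \emph{projection}.

\begin{lemma}\label{lem:edges}
Let $p:C^\otimes\to\Lambda$ be normal.
\begin{enumerate}
\item[(a)] Let $(\psi,\varphi)$ be semi-thin, $g$ a marked edge over
$\varphi$, and $h$ a composable edge over $\psi$. Then $h$ is marked if
and only if $hg$ is.
\item[(b)] A marked edge is $p$-coCartesian if it lies over a semi-inert
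morphism, or its target lies over $\mathbf{1}$, or its source lies over
an empty grid.
\item[(c)] An edge $x\to y$ is marked if and only if all the composites
$x\to y\to y_t$ are marked.
\item[(d)] Every family of objects of $C$ indexed by $|b|$ has a
$p$-product over the morphisms $\rho_t$. A cone over these morphisms is
a $p$-product if and only if its edges are marked. In particular,
objects over empty grids are $p$-final.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the invertibility of $\gamma_{\psi,\varphi}$. Every
morphism out of $\mathbf{1}$ is semi-inert, so the first two cases of
(b) follow from (a) and the dual of \cite[Lemma~2.4.2.7]{HTT}. For the
third, let $o$ be the object over $\mathbf{0}$, and let $x\to y$ be
marked with $x$ over an empty grid. The edge $o\to x$ is marked, and
hence so is $o\to y$ by (a). Both are $p$-coCartesian by the first case,
so $x\to y$ is too. Parts (c) and (d) follow from the product
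decomposition of the fibres and the equivalences
$(\rho_t\psi)_!\simeq\rho_{t!}\psi_!$.
\end{proof}

\begin{lemma}\label{lem:presentable}
The $\infty$-categories $\Mon$ and $\Nor$ are presentable. The functor
$U:\Nor\to\cat$ that takes the underlying $\infty$-category is
conservative and preserves sifted colimits.
\end{lemma}

\begin{proof}
Let $T$ be the set of thin, respectively semi-thin, pairs. Consider
locally coCartesian fibrations over $\Lambda$ for which $\gamma$ is
invertible on $T$, with functors preserving marked edges. By
\cite[Theorem~3.8.1]{Goodwillie}, they form the $\infty$-category of
$\cat$-valued functors on the $(\infty,2)$-category presented by the
scaled simplicial set $(\Lambda,T)$. This is presentable, and its limits
and colimits are computed fibrewise. The condition
$X_b\simeq\prod_tX_{\mathbf{1}}$ cuts out an accessible subcategory
closed under limits and sifted colimits, which is $\Mon$, respectively
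$\Nor$. Finally, a strong monoidal functor inverted by $U$ is a
fibrewise equivalence, hence an equivalence.
\end{proof}

\section{The operad of words}\label{sec:words}

We now define $\M$ and attach a normal $\Phi$-monoidal $\infty$-category
to each of its algebras. For $\Phi=(\bO,\ldots,\bO)$ both constructions
are due to \cite{BFSV}.

For a finite set $S$, consider the expressions formed from the elements
of $S$ by $n$ associative operations $\otimes_1,\ldots,\otimes_n$ with a
common unit. Let $\M(S)$ be the set of those in which each element
occurs exactly once. We call them \emph{words}. For $S'\subset S$, the
restriction $w|S'$ is obtained by replacing the other letters by the
unit.

The words on two letters are $s\otimes_is'$ and $s'\otimes_is$. For two
such words $u$ and $u'$, with operations $\otimes_i$ and $\otimes_j$, we
declare $u\le u'$ if $i<j$, or $u=u'$, or $i=j$ and $\Phi_i=\bF$. For
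general $S$ we declare
\[ v\le w\quad\Longleftrightarrow\quad
   v|\{s,s'\}\le w|\{s,s'\}\ \text{ for all } s\ne s'. \]
We write $v\cong w$ if $v\le w\le v$.

The restriction of a composite word $v(w_1,\ldots,w_k)$ to two letters
is either a restriction of some $w_j$ or a relabelled restriction of
$v$. Hence substitution is monotone, and $\M$ is an operad of preordered
sets. The group $\Sigma_k$ acts freely on $\M(k)$, because the letters
of a word are ordered from left to right.

\begin{remark}
For $\Phi=(\bO,\ldots,\bO)$, the coherence theorem of \cite[\S3]{BFSV}
says that $\M$ is the operad whose algebras are their $n$-fold monoidal
categories. For $\Phi=(\bF)$ it is the Barratt--Eccles operad. For
$\Phi=(\bF,\bO)$ it is equivalent to the operad of expressible posets of
\cite{SS}.
\end{remark}

For a set of cells of the form $B=B_1\times\cdots\times B_n$, define
$\otimes_B\in\M(B)$ as the $\otimes_1$-product over $t_1\in B_1$ of the
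$\otimes_2$-products over $t_2\in B_2$, and so on, of the letters
$(t_1,\ldots,t_n)$. If $i$ is the first coordinate in which $s$ and $t$
differ, and $s_i<t_i$, then $\otimes_B|\{s,t\}=s\otimes_it$.

\begin{lemma}\label{lem:gridwords}
Let $(\psi,\varphi)$ be a composable pair and $t''$ a cell of the target
of $\psi$. Then
\[ \otimes_{(\psi\varphi)^{-1}(t'')}\ \le\
   \otimes_{\psi^{-1}(t'')}\bigl((\otimes_{\varphi^{-1}(t')})_{t'}\bigr). \]
The two sides are isomorphic if the pair is semi-thin.
\end{lemma}

\begin{proof}
Restrict to two cells $s\ne t$ that first differ in coordinate $i$. If
$\varphi(s)=\varphi(t)$, the two sides agree. Otherwise the right side
has the operation $\otimes_j$, where $j\ge i$ is the first coordinate in
which $\varphi(s)$ and $\varphi(t)$ differ. If $j=i$, the restrictions
are isomorphic, since $\varphi_i$ is monotone when $\Phi_i=\bO$. If
$j>i$, the inequality holds. In this last case $\varphi_i$ and $\psi_j$
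each identify two elements, so the pair is not semi-thin.
\end{proof}

Let $A$ be a strict $\M$-algebra in ordinary categories. We define a
category $A^\otimes$ over $\Lambda$. An object is a grid $b$ with a
family $a=(a_t)_{t\in|b|}$ of objects of $A$, its \emph{entries}. For
$\varphi:b\to b'$ put
$(\varphi_!a)_{t'}=\otimes_{\varphi^{-1}(t')}(a_t)$. A morphism
$a\to a'$ over $\varphi$ is a morphism $\varphi_!a\to a'$ in $A^{|b'|}$.
Composition uses the inequality of Lemma~\ref{lem:gridwords}, and it is
associative because each $\M(S)$ is a preorder. By
Lemmas~\ref{lem:thin}, \ref{lem:semithin} and \ref{lem:gridwords},
$A^\otimes$ is a normal $\Phi$-monoidal $\infty$-category. The
construction is functorial in $A$.

The free $\M$-algebra on a category $K$ is $\F(K)$. An object is a word
whose letters are labelled by objects of $K$, and its \emph{degree} is
the number of letters. A morphism
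$(v,(k_s)_{s\in S})\to(w,(k'_s)_{s\in S'})$ is a bijection
$\sigma:S\to S'$ with $\sigma v\le w$, together with morphisms
$k_s\to k'_{\sigma s}$.

\section{Free normal higher monoidal $\infty$-categories}\label{sec:free}

The goal of this section is the universal property of $\F(K)$. We first
state the combinatorial result on which it rests.

Let $S$ be a finite set with at least two elements. A \emph{partition}
of $S$ is a grid $b\ne\mathbf{1}$ together with a map
$f=(f_1,\ldots,f_n):S\to|b|$ such that each $f_i$ is surjective. We say
that $f$ \emph{refines} $f'$ if $f'=\varphi f$ for an active morphism
$\varphi$, which is then unique. A word $v\in\M(S)$ is
\emph{$f$-shaped} if
\[ v\cong\otimes_{|b|}\bigl((v|f^{-1}(t))_t\bigr). \]
Equivalently, $v|\{s,s'\}\cong s\otimes_is'$ whenever $f(s)$ and $f(s')$
first differ in coordinate $i$ and $f_i(s)<f_i(s')$. A \emph{cut in
direction $i$} is a partition $c$ such that $c_i$ takes two values and
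every other $c_j$ is constant.

\begin{definition}
For $w\in\M(S)$, let $D(w)$ be the set of pairs $(f,v)$ in which $f$ is
a partition and $v\le w$ is an $f$-shaped word. We put
$(f,v)\le(f',v')$ if $f$ refines $f'$ and $v\le v'$.

Suppose that $(f,v)\in D(w)$, that $f$ refines a cut $c$ in direction
$i$, and that $f_j$ is constant for all $j<i$. Then $v$ is $c$-shaped,
so there is a morphism $(f,v)\to(c,v)$. Let $W$ be the set of these
morphisms.
\end{definition}

\begin{proposition}\label{prop:loc}
The functor $\pi:D(w)\to\M(S)_{\le w}$ given by $\pi(f,v)=v$ exhibits
its target as the $\infty$-categorical localization of $D(w)$ at $W$.
\end{proposition}

The proof is given in \S\ref{sec:loc}.

\begin{corollary}\label{cor:absolute}
Let $G$ be a functor from $D(w)$ to an $\infty$-category that inverts
$W$. Then $G$ has a colimit, and this colimit is preserved by every
functor. A cocone under $G$ is a colimit if and only if its components
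at all $(f,v)$ with $v\cong w$ are invertible.
\end{corollary}

\begin{proof}
The functor $G$ factors through $\pi$. Localizations are cofinal and
essentially surjective, and $w$ is final in $\M(S)_{\le w}$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $K$ be an ordinary category and $p:C^\otimes\to\Lambda$ a normal
$\Phi$-monoidal $\infty$-category. Then restriction is an equivalence
\[ \Fun^\otimes(\F(K),C)\longrightarrow\Fun(K,C). \]
\end{theorem}

\begin{proof}
Put $E=\F(K)^\otimes$. The degree of an object of $E$, or of one of its
slices, is the sum of the degrees of its entries. A morphism of $E$ is
\emph{active} if it lies over an active morphism, and \emph{inert} if it
is marked and lies over an inert morphism. These two classes form a
factorization system. Morphisms do not raise the degree, and active ones
preserve it. Every morphism to an object of degree $0$ is marked. An
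object of positive degree is \emph{reduced} if all its slices have
positive degree.

We use the following full subcategories of $E$.
\begin{itemize}
\item $E_\emptyset$ consists of the objects over empty grids.
\item $E_d$ consists of the objects of degree at most $d$.
\item $E'_d$ consists of $E_{d-1}$ and the reduced objects of degree $d$.
\item $E''_d$ consists of $E_{d-1}$ and the reduced objects of degree
$d$ with at least two cells.
\end{itemize}
The reduced objects of degree $1$ form a copy of $K$. We obtain a
filtration
\[ K\subset K\cup E_\emptyset\subset E'_1\subset E_1\subset
   E''_2\subset E'_2\subset E_2\subset E''_3\subset\cdots. \]
For a term $Y$, let $\Gamma(Y)$ be the $\infty$-category of functors
$Y\to C^\otimes$ over $\Lambda$ that preserve marked edges. We call such
functors strong. We have $\Gamma(K)=\Fun(K,C)$, and
$\Fun^\otimes(\F(K),C)$ is the limit of the $\Gamma(Y)$. So it suffices
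to show that $\Gamma(Y')\to\Gamma(Y)$ is a trivial fibration for
consecutive terms $Y\subset Y'$.

By \cite[Proposition~4.3.2.15]{HTT} and its dual, this follows from two
statements about $x\in\Gamma(Y)$, where the same side is used in both:
\begin{enumerate}
\item[(A)] $x$ has a $p$-left (or $p$-right) Kan extension to $Y'$;
\item[(B)] an extension of $x$ to $Y'$ is strong if and only if it is
such a Kan extension.
\end{enumerate}
Below, (a)--(d) refer to Lemma~\ref{lem:edges}, which applies to both
$E$ and $C^\otimes$.

\medskip
\noindent\emph{Step 1: $K\subset K\cup E_\emptyset$.}
There are no morphisms from $E_\emptyset$ to $K$. By (d), $p$-right Kan
extensions exist and every extension is one. Every extension is also
strong, since an edge to an object over an empty grid is marked.

\medskip
\noindent\emph{Step 2: $K\cup E_\emptyset\subset E'_1$.}
We use left Kan extensions. Let $z$ have degree $0$ and lie over a
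nonempty grid. Let $H\subset(K\cup E_\emptyset)_{/z}$ be the full
subcategory of active morphisms. Their sources lie in $E_\emptyset$. The
factorization system gives a left adjoint to the inclusion, so $H$ is
cofinal. It has an initial object, lying over $\mathbf{0}$, and $x$
sends its morphisms to $p$-coCartesian edges by (b). By
\cite[Proposition~4.3.1.12]{HTT}, a cocone under $x|H$ is a $p$-colimit
if and only if all its edges are $p$-coCartesian. By (b), this means
that they are marked.

Such a cocone exists. Indeed, by (b) the object $o$ over $\mathbf{0}$
has a $p$-left Kan extension along $\{\mathbf{0}\}\subset\Lambda$. It is
a section of $p$ with marked edges, and it agrees with $x$ on $H$
because both take $p$-final values there. This proves (A), and shows
that strong extensions are Kan extensions.

Conversely, if $x$ is a Kan extension, then $o\to x(z)$ is marked for
every $z\in E_0$. By (a), $x$ is strong on $E_0$. A morphism from $K$ to
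$E_0$ is an inert morphism to $E_\emptyset$ followed by a morphism of
$E_0$. By (a), its image is marked.

\medskip
\noindent\emph{Step 3: $E'_d\subset E_d$ for $d\ge1$.}
We use left Kan extensions. Let $e$ have degree $d$ and not be reduced.
Deleting its slices of degree $0$ gives a reduced object and a marked
morphism $j_e:e_{\rm red}\to e$ over a semi-inert active morphism.

Let $g:e'\to e$ be a morphism with $e'\in E'_d$. Then $e'$ is reduced of
degree $d$. So $g$ discards no slice, that is, $g$ is active. It sends
each slice into a slice of positive degree, and hence it factors
uniquely through $j_e$. Thus $j_e$ is final in $(E'_d)_{/e}$. By (b),
Kan extensions exist, and they are the extensions for which every
$x(j_e)$ is marked.

It remains to show that such an extension preserves a marked morphism
$g:e'\to e$. If $e'\notin E'_d$, then by (a) we may replace $g$ by
$gj_{e'}$. So assume $e'\in E'_d$. If $e\in E'_d$ there is nothing to
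prove. Otherwise $g=j_eg'$ with $g'$ in $E'_d$. The morphism $g'$ is
marked, because $j_e$ only inserts units. Hence $x(g)=x(j_e)x(g')$ is
marked by (a).

\medskip
\noindent\emph{Step 4: $E_{d-1}\subset E''_d$ for $d\ge2$.}
We use right Kan extensions. Let $y$ be reduced of degree $d$ with at
least two cells. Each entry $y_t$ then has degree less than $d$. Let
$Q\subset(E_{d-1})_{y/}$ be the full subcategory of inert morphisms. The
factorization system gives a right adjoint to the inclusion, so $Q$ is
coinitial.

The projections $y\to y_t$ span a discrete full subcategory
$Q_0\subset Q$. The morphisms from an object $y\to y'$ of $Q$ to $Q_0$
are the projections of $y'$. Since $x$ is strong on $E_{d-1}$, (d) shows
that $x|Q$ is a $p$-right Kan extension of $x|Q_0$. By the dual of
\cite[Lemma~4.3.2.7]{HTT}, the two diagrams have the same $p$-limits. So
by (d), Kan extensions exist, and they are the extensions that preserve
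the projections of all such $y$.

Let $x$ be such an extension. By (c), it preserves every inert morphism
of $E''_d$. Let $g:y\to e$ be marked, with $e\in E''_d$. Each composite
$y\to e\to e_t$ is marked and its target has degree less than $d$. It is
therefore an inert morphism followed by a marked morphism of $E_{d-1}$,
and its image is marked by (a). By (c), $x(g)$ is marked.

\medskip
\noindent\emph{Step 5: $E''_d\subset E'_d$ for $d\ge2$.}
We use left Kan extensions. The new objects lie over $\mathbf{1}$. Let
$a=(w,(k_s)_{s\in S})$ be one of them. An object of $(E''_d)_{/a}$ is a
morphism $y\to a$, where $y$ is reduced of degree $d$ and lies over some
$b\ne\mathbf{1}$. This morphism is active, so it is given by a morphism
$\otimes_{|b|}(y_t)\to a$ in $\F(K)$. It identifies the letters of the
$y_t$ with $S$. It therefore amounts to a partition $f$ of $S$, an
$f$-shaped word $v\le w$, and an object of $\prod_sK_{/k_s}$.

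A morphism $y\to y'$ over $a$ consists of a refinement $\varphi$ and
morphisms of labels. These are subject to one inequality of words,
between $\varphi_!y$ and $y'$, in each cell of $y'$. The inequalities
follow from $v\le v'$ by restriction, and they imply $v\le v'$ by
Lemma~\ref{lem:gridwords}. Hence
\[ (E''_d)_{/a}\simeq D(w)\times\prod_{s\in S}K_{/k_s}. \]
The copy of $D(w)$ on which the morphisms of labels are identities is
cofinal.

Push $x|D(w)$ forward along the active morphisms $\tau:b\to\mathbf{1}$.
The marked edges involved are $p$-coCartesian by (b), so we obtain a
functor $G:D(w)\to C$. Cocones under $x|D(w)$ with vertex over
$\mathbf{1}$ correspond to cocones under $G$. For
$\psi:\mathbf{1}\to b'$ and an object $u$ over $b'$, the space of edges
$x(y)\to u$ over $\psi\tau$ is naturally $\Map(\psi_!G(y),u)$. So a
cocone is a $p$-colimit if and only if every $\psi_!$ sends the
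corresponding cocone under $G$ to a colimit.

We claim that $G$ inverts $W$. A morphism $(f,v)\to(c,v)$ in $W$, with
$c$ in direction $i$, is a marked morphism $y\to y'$ of $E''_d$. It lies
over a morphism $\varphi$ such that $\varphi_j$ is an identity for
$j<i$. The active morphism $\tau$ from the grid of $c$ to $\mathbf{1}$
has $\tau_j$ an identity for $j\ne i$. Thus $(\tau,\varphi)$ is thin.
By (a), the composite $x(y)\to x(y')\to G(y')$ is marked. This says that
$G(y)\to G(y')$ is invertible.

Corollary~\ref{cor:absolute} now gives (A). It also shows that an
extension is a Kan extension if and only if it preserves the marked
morphisms $y\to a$ from $E''_d$ to the new objects. The remaining marked
morphisms are isomorphisms and morphisms $h:a\to z$ with $z\in E_0$.
Given $h$, choose a marked morphism $g:y\to a$ with $y\in E''_d$. Then
$hg$ is a marked morphism of $E''_d$, so $x(hg)$ and $x(g)$ are marked.
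Every morphism out of $\mathbf{1}$ is semi-inert, so $x(h)$ is marked by
(a). This proves (B) and completes the proof.
\end{proof}

\begin{remark}
Take $K$ to be a finite set $S$. A family $(c_s)_{s\in S}$ of objects of
$C$ then extends, uniquely up to a contractible choice, to a strong
monoidal functor. Its restriction to $\M(S)\subset\F(S)$ is a functor
$w\mapsto w(c_s)$. In this sense all formal diagrams of interchange
morphisms in $C$ commute coherently.
\end{remark}

\section{Rectification}\label{sec:rect}

We deduce Theorem~\ref{intro:rect} by the method of algebraic theories
\cite[\S\S5.5.8--5.5.9]{HTT}.

Let $\mathcal{T}$ be the ordinary category of the strict $\M$-algebras
$\F(K)$, where $K$ is a finite disjoint union of categories $[m]$. Since
$\Sigma_k$ acts freely on $\M(k)$, the nerve of $\F(K)$ is the free
algebra on $NK$ over the simplicial operad $N\M$. Thus $\mathcal{T}$ is
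the algebraic theory of $N\M$-algebras in simplicial sets, with one sort
for each $[m]$. A product-preserving functor from $\mathcal{T}^{\rm op}$
to simplicial sets is a bisimplicial set with a strict action of $N\M$.
We call this a \emph{strict algebra}.

By \cite[Corollary~5.5.9.3]{HTT}, inverting the levelwise weak
equivalences of strict algebras gives the $\infty$-category
$\mathcal{P}_\Sigma(\mathcal{T})$ of product-preserving functors
$\mathcal{T}^{\rm op}\to\mathcal{S}$. The forgetful functor
\[ V:\mathcal{P}_\Sigma(\mathcal{T})\longrightarrow
   \Fun(\Delta^{\rm op},\mathcal{S}) \]
is conservative and preserves sifted colimits.

Recall that $C\mapsto\Map([\bullet],C)$ identifies $\cat$ with the full
subcategory of complete Segal spaces in
$\Fun(\Delta^{\rm op},\mathcal{S})$. We call this functor the Rezk nerve
\cite{Rezk}, and write $\ell$ for its left adjoint.

\begin{theorem}\label{thm:rect}
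The functor $R(C)=\Map_{\Nor}(\F(-),C)$ is an equivalence from $\Nor$ to
the full subcategory of those $P\in\mathcal{P}_\Sigma(\mathcal{T})$ for
which $VP$ is a complete Segal space. The simplicial space $VR(C)$ is
the Rezk nerve of $C$. Moreover, $\Nor$ is the localization of the
category of strict algebras at the maps inverted by $\ell V$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:free}, the functor
$(-)^\otimes:\mathcal{T}\to\Nor$ preserves finite coproducts. By
Lemma~\ref{lem:presentable} and \cite[Proposition~5.5.8.15]{HTT}, it
extends to a colimit-preserving functor
$L:\mathcal{P}_\Sigma(\mathcal{T})\to\Nor$, whose right adjoint is $R$.
Again by Theorem~\ref{thm:free}, $VR(C)$ is the Rezk nerve of $C$. In
particular $R$ is conservative.

The unit of the adjunction induces a map
\[ \theta_P:\ell VP\longrightarrow\ell VRLP\simeq ULP. \]
If $P$ is represented by $\F(K)$, then $VP\to VRLP$ is the canonical map
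from the levelwise discrete nerve of $\F(K)$ to its Rezk nerve. So
$\theta_P$ is an equivalence. Both $\ell V$ and $UL$ preserve sifted
colimits, and the representables generate
$\mathcal{P}_\Sigma(\mathcal{T})$ under these. Hence $\theta_P$ is an
equivalence for every $P$.

If $VP$ is a complete Segal space, it follows that $VP\to VRLP$ is an
equivalence, and so is $P\to RLP$. This applies in particular to
$P=R(C)$. Since $R$ is conservative, the triangle identity shows that
$LR(C)\to C$ is an equivalence. Thus $R$ is fully faithful with the
stated image. Finally, $L$ inverts the same maps as $UL\simeq\ell V$.
\end{proof}

\begin{remark}\label{rem:dunn}
Let $\Phi=(\bO,\ldots,\bO)$. If $C$ is an $\infty$-groupoid, every
$\gamma_{\psi,\varphi}$ is invertible. So $\Phi$-monoidal
$\infty$-groupoids are normal, and they are the $n$-fold monoid objects
in $\mathcal{S}$. Inverting all morphisms preserves finite products.
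Theorem~\ref{thm:free} therefore shows that the free $n$-fold monoid on
a set $K$ is the classifying space of $\F(K)$. By the main theorem of
\cite{BFSV}, this is the free $E_n$-algebra on $K$, as the additivity
theorem asserts. Theorems~\ref{thm:free} and \ref{thm:rect} describe the
structure before the interchange morphisms are inverted.
\end{remark}

\part{Higher monoidal $\infty$-categories with distinct units}

In this part we show that neither Theorem~\ref{thm:free} nor
Theorem~\ref{thm:rect} has an analogue without normality, whatever
operad of ordinary categories is used in place of $\M$. We assume
$n\ge2$.

\section{An obstruction to rectification}\label{sec:obstruction}

We single out a property of the units that is inherited from ordinary
categories. It was suggested by the description of morphisms from a
product to a coproduct in free bicompletions \cite{Joyal,CS}.

Let $C$ be a $\Phi$-monoidal $\infty$-category. We write $(\otimes,I)$
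for its first monoidal structure and $(\triangleleft,J)$ for its last,
and put $\iota=\iota_{1n}:I\to J$. Using the unit constraints, define
\[ \varepsilon_1=\iota\triangleleft I,\quad
   \varepsilon_2=I\triangleleft\iota\ :\ I\triangleleft I\longrightarrow I, \]
\[ \eta_1=\iota\otimes J,\quad
   \eta_2=J\otimes\iota\ :\ J\longrightarrow J\otimes J. \]
In the homotopy category we have
$\iota\varepsilon_1=\iota\triangleleft\iota=\iota\varepsilon_2$ and
$\eta_1\iota=\iota\otimes\iota=\eta_2\iota$.

We call a $\Phi$-monoidal $\infty$-category \emph{ordinary} if its
underlying $\infty$-category is equivalent to an ordinary category.

\begin{proposition}\label{prop:obstruction}
Suppose that $C$ receives a strong monoidal functor from an ordinary
$\Phi$-monoidal $\infty$-category, and that $\varepsilon_1$ and
$\varepsilon_2$ have a coequalizer $q:I\to Q$ in $C$. Then there is a
morphism $\kappa:Q\to J$ such that $\kappa q\simeq\iota$ and
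$\eta_1\kappa\simeq\eta_2\kappa$.
\end{proposition}

\begin{proof}
Let $C_0\to C$ be the given functor. In $C_0$, the morphism $\iota$
defines a cocone under the parallel pair
$(\varepsilon_1,\varepsilon_2)$. In an ordinary category, such a cocone
is determined by its component at $I$. Since $\eta_1\iota=\eta_2\iota$,
the two cocones obtained by composing with $\eta_1$ and $\eta_2$ are
equal. A strong monoidal functor preserves $\iota$, $\varepsilon_k$ and
$\eta_k$. So in $C$ we obtain a cocone with vertex $J$ whose composites
with $\eta_1$ and $\eta_2$ are equivalent. Let $\kappa$ be the morphism
that classifies it.
\end{proof}

\section{Map monoidales and bimodules}\label{sec:example}

We now exhibit a map monoidale for which the conclusion of
Proposition~\ref{prop:obstruction} fails.

We use the main theorems of \cite{Torii4} in the following form. Let
$\mathcal{Z}$ be a symmetric monoidal $(\infty,2)$-category with product
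$\boxtimes$. Let $A$ be a commutative algebra in $\mathcal{Z}$ whose
multiplication $m$ and unit $u$ have right adjoints $m^R$ and $u^R$.
Then $\mathcal{Z}(A,A)$ is an $(\bF,\bO)$-monoidal $\infty$-category.
The product $\triangleleft$ is composition, with unit $J={\rm id}_A$.
The product $\otimes$ is the convolution
$f\otimes g=m(f\boxtimes g)m^R$, with unit $I=uu^R$. By the description
of coCartesian morphisms in \cite[\S4]{Torii4}, $\iota$ is the counit
$uu^R\to{\rm id}_A$.

Let $\Phi$ be any sequence with $\Phi_n=\bO$. Pull back along the
functor $\prod_{i<n}\Lambda(\Phi_i)\to{\rm Fin}_*$ that takes a grid to
its set of cells. If $(\psi,\varphi)$ is thin, then $\psi_n$ is inert or
all $\varphi_i$ with $i<n$ are inert, so its image is thin. By
Lemma~\ref{lem:thin}, $\mathcal{Z}(A,A)$ becomes $\Phi$-monoidal, with
the same $\otimes$, $\triangleleft$ and $\iota$.

Let $k$ be a field. Take $\mathcal{Z}$ to consist of $k$-linear
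presentable stable $\infty$-categories and colimit-preserving $k$-linear
functors. Let $A$ be the derived $\infty$-category of $B=k[x]$. The
functors $m$ and $u$ are extensions of scalars. Their right adjoints are
restrictions of scalars, which lie in $\mathcal{Z}$.

We identify $C=\mathcal{Z}(A,A)$ with the derived $\infty$-category of
$B$-bimodules, that is, of modules over $T=k[x,y]$. Then $\triangleleft$
is $\otimes_B$ and $\otimes$ is $\otimes_T$, both derived. We have $I=T$
and $J=T/(x-y)$, and $\iota$ is the quotient map. This is the derived
form of the duoidal category of bimodules over a commutative ring
\cite[Chapter~6]{AM}.

\begin{theorem}\label{thm:example}
The $\Phi$-monoidal $\infty$-category $C$ receives no strong monoidal
functor from an ordinary $\Phi$-monoidal $\infty$-category.
\end{theorem}

\begin{proof}
Suppose that it does. The coequalizer $Q$ is the cofibre of
$\varepsilon_1-\varepsilon_2$. Let $\kappa:Q\to J$ be as in
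Proposition~\ref{prop:obstruction}.

We have $I\triangleleft I=k[x,z,y]$, and $\varepsilon_1$ and
$\varepsilon_2$ are the substitutions $z\mapsto x$ and $z\mapsto y$. So
the composite
\[ I\xrightarrow{\ z\ }I\triangleleft I
   \xrightarrow{\ \varepsilon_1-\varepsilon_2\ }I \]
is multiplication by $x-y$, whose cofibre is $J$. Passing to cofibres
gives $\sigma:J\to Q$ with $\sigma\iota\simeq q$. Hence
$\kappa\sigma\iota\simeq\iota$. Composition with $\iota$ is a bijection
${\rm Hom}_T(J,J)\to{\rm Hom}_T(I,J)$, so $\kappa\sigma\simeq{\rm id}_J$.
It follows that $\eta_1\simeq\eta_2$.

Now let $\delta:J\to\Sigma I$ be the connecting morphism of the cofibre
sequence $I\to I\to J$. On the one hand,
\[ (\delta\otimes J)\,\eta_1\simeq(\delta\iota)\otimes J\simeq0. \]
On the other hand, $(\delta\otimes J)\,\eta_2\simeq\delta\otimes\iota$.
Under the unit constraints this is the composite
\[ J\xrightarrow{\ \delta\ }\Sigma I\xrightarrow{\ \Sigma\iota\ }\Sigma J. \]
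The resolution $T\xrightarrow{x-y}T$ of $J$ gives
${\rm Ext}^1_T(J,J)\cong B$, and this composite is a generator. It is
therefore nonzero, which contradicts $\eta_1\simeq\eta_2$.
\end{proof}

\begin{corollary}\label{cor:fail}
Let $n\ge2$ and $\Phi_n=\bO$. The initial object of $\Mon$ is not
ordinary. There is no operad $\mathcal{P}$ of ordinary categories such
that $\Mon$ is equivalent, over $\cat$, to the $\infty$-category of
$\mathcal{P}$-algebras in $\cat$.
\end{corollary}

\begin{proof}
The initial object exists by Lemma~\ref{lem:presentable}. It maps to the
small full subcategory of $C$ generated by $I$ and $J$ under the two
products, and hence to $C$. By Theorem~\ref{thm:example}, it is not
ordinary. The initial $\mathcal{P}$-algebra, in contrast, has the
ordinary underlying category $\mathcal{P}(0)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:loc}}\label{sec:loc}

It remains to prove that $\pi:D(w)\to\M(S)_{\le w}$ is a localization at
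$W$. The argument uses nothing from
\S\S\ref{sec:rect}--\ref{sec:example}, nor Theorem~\ref{thm:free}.

Fix $y_0=(f^0,v_0)\in D(w)$ and put
\[ P=\{(f,v)\in D(w)\mid v_0\le v\}. \]
Let $i$ be the least index for which $f^0_i$ is not constant. Choose a
cut $c$ in direction $i$ that is refined by $f^0$, and let $S_1$ and
$S_2$ be the fibres of $c_i$ over $1$ and $2$. Then $y_0\to(c,v_0)$
belongs to $W$. In particular $v_0$ is $c$-shaped, so every
$(f,v)\in P$ satisfies
\begin{equation}\label{eq:cut}
 s\otimes_is'\le v|\{s,s'\}\qquad(s\in S_1,\ s'\in S_2).
\end{equation}

\begin{lemma}\label{lem:compatible}
Let $(f,v)\in P$. Then $f_j$ is constant for all $j<i$. If
$\Phi_i=\bO$, then $f_i(s)\le f_i(s')$ for all $s\in S_1$ and
$s'\in S_2$.
\end{lemma}

\begin{proof}
Let $j$ be the least index for which $f_j$ is not constant. Since $S_1$
and $S_2$ are nonempty and cover $S$, there are $s\in S_1$ and
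$s'\in S_2$ with $f_j(s)\ne f_j(s')$. As $v$ is $f$-shaped,
$v|\{s,s'\}$ has the operation $\otimes_j$. So $j\ge i$ by
(\ref{eq:cut}). If $\Phi_i=\bO$ and $f_i(s)>f_i(s')$ for some $s\in S_1$
and $s'\in S_2$, then $v|\{s,s'\}=s'\otimes_is$. This contradicts
(\ref{eq:cut}).
\end{proof}

Let $P_1\subset P$ consist of the pairs $(f,v)$ for which $f$ refines
$c$, and let $P_2\subset P_1$ consist of those with $f=c$.

\begin{lemma}\label{lem:coreflection}
The inclusion $P_1\subset P$ has a right adjoint.
\end{lemma}

\begin{proof}
Let $(f,v)\in P$. Put $r(v)=(v|S_1)\otimes_i(v|S_2)$. The map $r$ is
monotone, and by (\ref{eq:cut}) we have
\[ v_0\cong r(v_0)\le r(v)\le v\le w. \]

Define a partition $f\wedge c$ by changing only the $i$th coordinate of
$f$. Its new fibres are the nonempty sets $f_i^{-1}(u)\cap S_k$, ordered
first by $k$ and then by $u$. It refines $c$, and it refines $f$ by
Lemma~\ref{lem:compatible}. If $f$ refines $f'$, then $f\wedge c$
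refines $f'\wedge c$.

We check that $r(v)$ is $(f\wedge c)$-shaped. For two letters in the
same $S_k$, neither the restricted word nor the comparison of their
coordinates has changed. For $s\in S_1$ and $s'\in S_2$,
Lemma~\ref{lem:compatible} shows that their cells first differ in
coordinate $i$. The cell of $s$ comes first, and
$r(v)|\{s,s'\}=s\otimes_is'$, as required.

Hence $\varrho(f,v)=(f\wedge c,r(v))$ is a monotone map $P\to P_1$ with
$\varrho(y)\le y$. If $(f,v)\in P_1$, then $f\wedge c\cong f$ and $v$ is
$c$-shaped, so $\varrho(f,v)\cong(f,v)$. Thus $\varrho$ is right adjoint
to the inclusion.
\end{proof}

\begin{lemma}\label{lem:limit}
If $G:D(w)\to\mathcal{S}$ inverts $W$, then the projection
$\lim_PG\to G(y_0)$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coreflection}, $P_1$ is coinitial in $P$. The map
$(f,v)\mapsto(c,v)$ is left adjoint to the inclusion $P_2\subset P_1$.
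Its unit belongs to $W$ by Lemma~\ref{lem:compatible}. Therefore $G|P_1$
is a right Kan extension of $G|P_2$. Finally, $(c,v_0)$ is initial in
$P_2$. We obtain equivalences
\[ \lim_PG\longrightarrow\lim_{P_1}G\longrightarrow\lim_{P_2}G
   \longrightarrow G(c,v_0). \]
Their composite factors as $\lim_PG\to G(y_0)\to G(c,v_0)$, and the
second map is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
The functor $\pi$ sends $W$ to identities, so it induces
$\bar\pi:D(w)[W^{-1}]\to\M(S)_{\le w}$. Every word on $S$ has the form
$v_1\otimes_iv_2$ with $v_1$ and $v_2$ nonempty, so it is $c$-shaped for
some cut $c$. Hence $\pi$ is surjective on objects, and the restriction
functor $\pi^*$ on $\mathcal{S}$-valued functors is conservative.

Let $\pi_*$ denote right Kan extension. We have
$(\pi_*G)(v_0)=\lim_PG$. Since $y_0$ was arbitrary,
Lemma~\ref{lem:limit} says that the counit $\pi^*\pi_*G\to G$ is an
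equivalence whenever $G$ inverts $W$. By the triangle identity and
conservativity, the unit is an equivalence as well. Thus
\[ \bar\pi^*:\Fun(\M(S)_{\le w},\mathcal{S})\longrightarrow
   \Fun(D(w)[W^{-1}],\mathcal{S}) \]
is an equivalence. Its left adjoint is then an equivalence, and it sends
the functor corepresented by $y$ to the functor corepresented by
$\pi(y)$. So $\bar\pi$ is fully faithful. Being also essentially
surjective, it is an equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar and S.~Mahajan,
\emph{Monoidal functors, species and Hopf algebras},
CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl and R.~Vogt,
\emph{Iterated monoidal categories}, Adv. Math. 176 (2003), 277--349.

\bibitem{Barkan} S.~Barkan,
\emph{Arity approximation of $\infty$-operads}, arXiv:2207.07200.

\bibitem{Barwick} C.~Barwick,
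\emph{From operator categories to higher operads},
Geom. Topol. 22 (2018).

\bibitem{BL} G.~B\"ohm and S.~Lack,
\emph{Hopf comonads on naturally Frobenius map-monoidales},
J. Pure Appl. Algebra 220 (2016).

\bibitem{CS} R.~Cockett and L.~Santocanale,
\emph{On the word problem for $\Sigma\Pi$-categories, and the properties
of two-way communication}, Computer Science Logic 2009, Springer.

\bibitem{Dunn} G.~Dunn,
\emph{Tensor product of operads and iterated loop spaces},
J. Pure Appl. Algebra 50 (1988).

\bibitem{GLF} R.~Garner and I.~L\'opez Franco,
\emph{Commutativity}, J. Pure Appl. Algebra 220 (2016).

\bibitem{Joyal} A.~Joyal,
\emph{Free bicomplete categories},
C. R. Math. Rep. Acad. Sci. Canada 17 (1995).

\bibitem{KRS} A.~Kupers, D.~Rudenko and I.~Sierra,
\emph{The Goncharov Lie coalgebra of a field}, arXiv:2606.23863.

\bibitem{HTT} J.~Lurie,
\emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.

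\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Goodwillie} J.~Lurie,
\emph{$(\infty,2)$-categories and the Goodwillie calculus I},
arXiv:0905.0462.

\bibitem{Rezk} C.~Rezk,
\emph{A model for the homotopy theory of homotopy theory},
Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Roman} M.~Rom\'an,
\emph{Monoidal context theory}, arXiv:2404.06192.

\bibitem{SS} B.~T.~Shapiro and D.~I.~Spivak,
\emph{Duoidal structures for compositional dependence},
arXiv:2210.01962.

\bibitem{Torii1} T.~Torii,
\emph{On duoidal $\infty$-categories}, arXiv:2106.14121.

\bibitem{Torii2} T.~Torii,
\emph{On higher monoidal $\infty$-categories}, arXiv:2111.00158.

\bibitem{Torii3} T.~Torii,
\emph{Duoidal $\infty$-categories of operadic modules},
arXiv:2204.11152.

\bibitem{Torii4} T.~Torii,
\emph{Map monoidales and duoidal $\infty$-categories},
arXiv:2406.00223.

\end{thebibliography}

\end{document}
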